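\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}(\mathbb{N})}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}

\title[Equivariant Noetherianity of vector invariants]{Equivariant Noetherianity of vector invariants in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a closed subgroup of $SL(V)$ over an algebraically closed field of characteristic $p>0$, and let $R$ be the ring of $G$-invariants of infinitely many vectors. We show that the ideals of $R$ that are stable under permuting the vectors satisfy the ascending chain condition if and only if $G$ is linearly reductive. The same holds for ideals stable under all linear substitutions. In particular, the algebra generated by the maximal minors of a generic $d\times\mathbb{N}$ matrix fails the chain condition for every $d\ge 2$ and every $p$, which solves a problem of da Costa and Krasilnikov.
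\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $K$ be a field. The polynomial ring $K[x_{ij} : 1\le i\le d,\ j\in\mathbb{N}]$ is not Noetherian, but its ideals that are stable under permutations of the index $j$ do satisfy the ascending chain condition. This theorem of Cohen \cite{Co1,Co2}, rediscovered in \cite{AH,HS}, underlies many uniform finiteness results in commutative algebra and algebraic statistics.

Several rings of interest are not quotients of this polynomial ring, but rings of invariants inside it. Examples are the algebra $L_d$ generated by the $d\times d$ minors of $(x_{ij})$, and the coordinate rings of $\mathbb{N}\times\mathbb{N}$ matrices of bounded rank. In characteristic zero, Draisma \cite{Dr1,Dr2} transferred Cohen's theorem to such rings by means of the Reynolds operator.

In characteristic $p$ there is usually no Reynolds operator, and it is known that $L_2$ fails the chain condition when $p=2$. Da Costa and Krasilnikov \cite{CK} posed the problem of finding all $d$ and $p$ for which $L_d$ satisfies it. For the analogous ring of multisymmetric polynomials the answer is $p>d$ (see \cite{CK}), so one might expect only small primes to cause trouble. We will see that every prime does.

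\subsection{Stating the problem}

Let $\Bbbk$ be algebraically closed of characteristic $p>0$. All algebraic groups in this paper are linear and reduced, and they need not be connected. Given such a group $G$ and a finite dimensional $G$-module $V$, set
$$R_n=\Bbbk[V^n]^G,\qquad R=\bigcup_{n\ge 1}R_n,$$
where $R_n\subseteq R_{n+1}$ through the projection onto the first $n$ vectors. The group $\Sym$ acts on $R$ by permuting the vectors, and $GL_\infty=\bigcup_n GL_n(\Bbbk)$ acts by taking linear combinations of them.

If a group $\Gamma$ acts on a ring, we call the ring \emph{$\Gamma$-Noetherian} when its $\Gamma$-stable ideals satisfy the ascending chain condition. The problem is to decide when $R$ is $\Sym$-Noetherian, and when it is $GL_\infty$-Noetherian. The first property implies the second, since every $GL_\infty$-stable ideal is $\Sym$-stable.

Our counterexamples have a strong form. A sequence of homogeneous elements $f_i\in R_{n_i}$ is called \emph{irredundant} if no $f_i$ belongs to the ideal of $R$ generated by
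$$\{\,f_j\circ\alpha \;:\; j\ne i,\ m\ge1,\ \alpha\in\Hom_G(V^m,V^{n_j})\,\}.$$
For each set $J$ of indices, the elements $f_j\circ\alpha$ with $j\in J$ generate a $GL_\infty$-stable ideal. If the sequence is irredundant, then different sets $J$ give different ideals. An infinite irredundant sequence therefore produces an infinite ascending chain.

\subsection{Main results}

Our first result says that in characteristic $p$ the Reynolds operator is not only sufficient for the chain condition, but necessary.

\begin{theorem}\label{T:main}
Let $G$ be any closed subgroup of $SL(V)$. The following are equivalent.
\begin{enumerate}
\item $G$ is linearly reductive.
\item $R$ is $\Sym$-Noetherian.
\item $R$ is $GL_\infty$-Noetherian.
\end{enumerate}
If these conditions fail, then $R$ contains an infinite irredundant sequence.
\end{theorem}

Some hypothesis on the determinant is needed, because $R=\Bbbk$ when $G=GL(V)$. For reductive groups we can say exactly what happens without it. Let $Z$ be the radical of $G^0$, which is then a torus. Call a $Z$-weight of $V$ \emph{balanced} if it has positive coefficient in some relation $\sum m_\chi\chi=0$ among the $Z$-weights of $V$, with all $m_\chi\in\mathbb{Z}_{\ge0}$. Let $V^{\circ}$ be the sum of the balanced weight spaces. This is a $G$-summand of $V$, and it equals $V$ when $G^0$ is semisimple.

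\begin{theorem}\label{T:reductive}
Let $G$ be reductive and let $V$ be any finite dimensional $G$-module. Then $R$ is $\Sym$-Noetherian if and only if it is $GL_\infty$-Noetherian, and this happens if and only if the image of $G$ in $GL(V^\circ)$ is linearly reductive.
\end{theorem}

The classical cases can be settled over an arbitrary field. Part (1) below is the solution to the problem in \cite{CK}.

\begin{cor}\label{C:classical}
Let $K$ be any field of characteristic $p>0$, and let $d,r\ge1$. Let $\Sym$ act on $\mathbb{N}\times\mathbb{N}$ matrices by permuting rows and columns simultaneously.
\begin{enumerate}
\item $L_d$ is $\Sym$-Noetherian if and only if $d=1$.
\item The coordinate ring of the matrices of rank at most $r$ is $\Sym$-Noetherian if and only if $r=1$. The same holds for the action of $\Sym\times\Sym$ on rows and columns separately.
\item The coordinate ring of the symmetric matrices of rank at most $r$ is $\Sym$-Noetherian if and only if $r=1$, or $r=2$ and $p$ is odd.
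\item The coordinate ring of the alternating matrices of rank at most $2r$ is never $\Sym$-Noetherian.
\end{enumerate}
\end{cor}

For $L_d$ an irredundant sequence can be written down explicitly, see Example \ref{E:cyclic}.

\subsection{Relation to existing literature}

The implication (1)$\Rightarrow$(2) of Theorem \ref{T:main} is the argument of \cite{Dr1}. What is new is the converse.

Some instances of the converse were known because $R$ is not generated in bounded degree. Richman \cite{Ri} proved this for finite groups of order divisible by $p$. Domokos, Kuzmin and Zubkov \cite{DKZ} proved it for the conjugation invariants of $n\times n$ matrices when $p\le n$. This obstruction does not apply to the rings in Corollary \ref{C:classical}, since each of them is generated in a single degree. Our treatment of the case where $G^0$ is a torus (Section \ref{S:toral}) adapts Richman's idea of testing an orbit sum at vectors fixed by an element of order $p$.

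The example in $L_2$ for $p=2$ is generated by the cyclic products of $2\times2$ minors. It goes back to Vaughan-Lee \cite{VL} and to work of Draisma, Krasilnikov and Krone (see \cite{CK,Ga1}). Building on it, Ganapathy \cite{Ga1} showed that the coordinate ring of all infinite alternating matrices is not $GL_\infty$-Noetherian when $p=2$. In \cite{Ga2} he gave, for each $p$, an algebra of polarizations of elementary symmetric polynomials that is finitely generated up to symmetry and is not $GL_\infty$-Noetherian. These are the closest earlier results that we know. Theorem \ref{T:main} may also be compared with Kemper's characterization \cite{Ke} of the linearly reductive groups, among reductive groups, by the Cohen--Macaulay property of their rings of invariants.

Our proof combines the Cartier operator on the quotients of $V^n$ with the fact that an exact sequence splits after tensoring with a large Steinberg module. Using Steinberg modules to lift invariants is the device in Haboush's proof of geometric reductivity \cite{Ha}. The elements in Example \ref{E:cyclic} are familiar as Frobenius splittings of Grassmannians (cf. \cite{KLS}), although we verify directly what we need about them.

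\section{Recollections}

We fix a basis of $V$, and so identify $V$ with $\Bbbk^d$ and $V^d$ with the space of $d\times d$ matrices. We write $\Delta\in\Bbbk[V^d]$ for the determinant.

\subsection{Direct summands}\label{S:summand}

By Cohen's theorem \cite{Co2} (see also \cite{HS}), the ring $S=K[x_{ij}:1\le i\le d,\ j\in\mathbb{N}]$ is $\Sym$-Noetherian for every field $K$. Let $A\subseteq S$ be a $\Sym$-stable subalgebra that is a direct summand of $S$ as an $A$-module. Then $IS\cap A=I$ for every ideal $I$ of $A$, so $A$ is also $\Sym$-Noetherian. This applies to $R$ whenever $G$ is linearly reductive.

\subsection{Linearly reductive and observable groups}\label{S:groups}

By Nagata's theorem \cite{Na}, $G$ is linearly reductive if and only if $G^0$ is a torus and $p$ does not divide $[G:G^0]$. Equivalently, $G$ has no element of order $p$. A connected group that is not a torus has a closed subgroup isomorphic to $\mathbb{G}_a$.

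Let $G\le GL(V)$ be closed, acting on $GL(V)$ by left multiplication. The \emph{observable hull} $\widehat G$ of $G$ consists of the elements of $GL(V)$ that fix every function in $\Bbbk[GL(V)]^G$. It contains $G$, and the variety $\widehat G\backslash GL(V)$ is quasi-affine \cite{BHM}, \cite[\S\S1--2]{Gr}.

\subsection{Spanning tuples}\label{S:tuples}

For $n\ge d$, let $Y_n\subseteq V^n$ be the open set of tuples that span $V$. Its complement has codimension $n-d+1$, so every regular function on $Y_n$ is a polynomial when $n>d$.

The variety $Y_n$ is a Zariski locally trivial principal $GL(V)$-bundle over a Grassmannian. Hence, for every closed subgroup $H\le GL(V)$, the quotient $H\backslash Y_n$ is a smooth variety, and $Y_n$ is an $H$-torsor over it. The open set on which the first $d$ vectors form an invertible matrix $A$ is identified with
\begin{equation}\label{E:chart}
GL(V)\times V^{n-d},\qquad (A,v_{d+1},\dots,v_n)\mapsto(A,A^{-1}v_{d+1},\dots,A^{-1}v_n),
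\end{equation}
and here $H$ acts on the first factor only.

\subsection{Steinberg modules}

Let $\St_r$ be the simple $SL(V)$-module of highest weight $(p^r-1)\rho$. It is both a Weyl module and an induced module, and it extends to a simple $GL(V)$-module.

\begin{lemma}\label{L:steinberg}
Let $\tau:M\to\Bbbk$ be a surjection of finite dimensional $SL(V)$-modules. If $r$ is large, then there is an invariant $\phi\in\End(\St_r)\otimes M$ with $(1\otimes\tau)(\phi)=\mathrm{id}$.
\end{lemma}

\begin{proof}
Choose $r$ so that $(p^r-1)\rho+\mu$ is dominant for every weight $\mu$ of $\ker\tau$. By the tensor identity and Kempf's vanishing theorem, $\St_r\otimes\ker\tau$ has a good filtration. Since $\St_r$ is a Weyl module,
$$\Ext^1_{SL(V)}(\St_r,\St_r\otimes\ker\tau)=0$$
by \cite[II.4.13]{Ja}. Thus $1\otimes\tau:\St_r\otimes M\to\St_r$ has an equivariant section, and we take this section as $\phi$.
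\end{proof}

\subsection{The Cartier operator}\label{S:cartier}

We refer to \cite[\S7]{Ka} and \cite[\S1.3]{BK}. On a smooth variety, the Cartier operator $C$ takes closed $i$-forms to $i$-forms. It is additive, satisfies $C(u^p\eta)=uC(\eta)$, respects wedge products of closed forms, and commutes with pullback. A form of top degree is always closed, so $C$ can be iterated on such forms. It is surjective on the rational forms of top degree.

Let $q=p^e$. On an affine space with coordinates $x_1,x_2,\dots$, define an additive operator $\kappa$ on all polynomial forms by
\begin{equation}\label{E:kappa}
\kappa(\lambda\,x^\mu\,dx_I)=
\begin{cases}
\lambda^{1/q}\,x^\beta\,dx_I & \text{if } \mu=q\beta+(q-1)\one_I,\\
0 & \text{if there is no such } \beta.
\end{cases}
\end{equation}
Here $\lambda\in\Bbbk$, and $\one_I$ is the indicator vector of the set $I$. When $e=1$, this operator agrees with $C$ on closed forms. It follows that $\kappa(\eta)=C^e(\eta)$ whenever $\eta,C\eta,\dots,C^{e-1}\eta$ are all closed. We write $\one$ for the vector all of whose entries are $1$.

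\section{Irredundant Sequences}

\subsection{}\label{S:phi}

In Sections \ref{S:phi}--\ref{S:nontoral}, $G$ is a closed subgroup of $SL(V)$, $H=G^0$, and $q=p^e$ with $e\ge1$. Let $\vol_n$ be the standard volume form on $V^n$. Choose a basis $\xi_1,\dots,\xi_h$ of the Lie algebra of $H$, regard its elements as linear vector fields on $V^n$, and form the contraction
$$\theta_n=\iota_{\xi_1}\cdots\iota_{\xi_h}\vol_n.$$
If each coordinate and each differential is given degree $1$, then $\theta_n$ is homogeneous of degree $dn$. Since $H$ preserves $\vol_n$, it scales $\theta_n$ by a character that depends only on the adjoint representation, and not on $n$. Let $\Omega_n\subseteq\Bbbk[V^n]$ be the space of semi-invariants for the inverse character, so that $f\theta_n$ is $H$-invariant for $f\in\Omega_n$. This is a graded $R_n$-module.

The $\xi_i$ are linearly independent at each point of $Y_n$, and they span the tangent space to the fibre of $Y_n\to H\backslash Y_n$. Thus $\theta_n$ is a nowhere vanishing section of the pullback of the canonical bundle of $H\backslash Y_n$. By descent, for $n>d$ the map $f\mapsto f\theta_n$ identifies $\Omega_n$ with the space of regular forms of top degree on $H\backslash Y_n$. Let
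$$\Phi_n:\Omega_n\to\Omega_n$$
be the operator corresponding to $C^e$. Because $C$ commutes with pullback,
\begin{equation}\label{E:phi}
\Phi_n(f)\,\theta_n=C^e(f\theta_n)=\kappa(f\theta_n).
\end{equation}

\begin{lemma}\label{L:phi}
Let $n>d$ and $f\in\Omega_n$.
\begin{enumerate}
\item $\Phi_n$ is additive, and $\Phi_n(u^qf)=u\Phi_n(f)$ for $u\in R_n$. In particular, its kernel is a $\Bbbk$-subspace.
\item If $f$ is homogeneous and $\Phi_n(f)\neq0$, then $\Phi_n(f)$ is homogeneous, and
$$\deg f=q\deg\Phi_n(f)+(q-1)dn.$$
\item If $\gamma$ is a $G$-module automorphism of $V^n$ and $\Phi_n(f)=0$, then $\Phi_n(f\circ\gamma)=0$.
\item Let $n-m>d$, and write $f=\sum_\mu x^\mu f_\mu(y)$, where $x$ and $y$ are the coordinates on the factors of $V^m\times V^{n-m}$. Then
$$\Phi_n(f)\,\theta_{n-m}=\sum_\beta x^\beta\,\kappa\big(f_{q\beta+(q-1)\one}\,\theta_{n-m}\big),$$
where $\theta_{n-m}$ is taken in the variables $y$.
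\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a property of $C^e$. Part (2) holds because $\kappa$ divides the degree of a form by $q$. In (3), $\gamma$ preserves the vector fields $\xi_i$, so $\gamma^*\theta_n=\det(\gamma)\theta_n$, and $\gamma^*$ commutes with $C^e$.

For (4), compare the terms in (\ref{E:phi}) that contain the differentials of all the variables $x$. These terms of $\theta_n$ add up to $\pm\vol_m\wedge\,\theta_{n-m}$. The operator $\kappa$ does not change which differentials occur in a term, so the formula follows from (\ref{E:kappa}).
\end{proof}

\subsection{}\label{S:twolemmas}

By Lemma \ref{L:phi}(4), we need to know when an invariant can involve a monomial $x^{q\beta+(q-1)\one}$. The first lemma of this subsection rules this out for invariants of $x$ alone. The second shows that $d$ additional vectors, used in bounded degree, make it possible for every $m$.

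Suppose that $H$ contains a closed subgroup $E\cong\mathbb{G}_a$. An element $t\in\mathbb{G}_a$ then acts on $V$ by a matrix of polynomials in $t$. Let $b$ be the largest degree of its entries.

\begin{lemma}\label{L:vanish}
Let $m\ge d$, and let $a\ge0$ satisfy $ab<q-1$. If $u\in R_m$, and $w\in\Bbbk[V^m]$ has degree at most $a$, then no monomial of the form $x^{q\beta+(q-1)\one}$ occurs in $uw$.
\end{lemma}

\begin{proof}
By (\ref{E:kappa}), we must show that $C^e(uw\vol_m)=0$. This can be checked on a dense open set. A $\mathbb{G}_a$-torsor over an affine variety is trivial, so $Y_m$ has an $E$-stable open subset of the form $\mathbb{G}_a\times X$, with $X$ smooth and $E$ acting by translation on the coordinate $t$ of the first factor.

Since $\vol_m$ is $E$-invariant, it equals $dt\wedge\eta$ for a form $\eta$ of top degree on $X$. The function $u$ does not depend on $t$, and $w$ has degree at most $ab$ in $t$. Hence
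$$uw\vol_m=\sum_{i=0}^{ab}t^i\,dt\wedge\eta_i$$
for some forms $\eta_i$ of top degree on $X$. As $C^e(t^i\,dt)=0$ for $i<q-1$, each term is killed by $C^e$.
\end{proof}

\begin{lemma}\label{L:lift}
There is a multiple $N$ of $q$ with the following property. For every $m\ge0$ there is an $SL(V)$-invariant polynomial $T_m(x,y)$ on $V^m\times V^d$, homogeneous of degree $(q-1)dm$ in $x$ and of degree $dN$ in $y$, in which the coefficient of $x^{(q-1)\one}$ is $\Delta(y)^N$.
\end{lemma}

\begin{proof}
Let $M$ be the space of polynomials on $V$ that are homogeneous of degree $(q-1)d$, and let $\tau:M\to\Bbbk$ take the coefficient of $(x_1\cdots x_d)^{q-1}$. The kernel of $\tau$ is the intersection of $M$ with the $SL(V)$-stable ideal $(x_1^q,\dots,x_d^q)$. Since $SL(V)$ has no nontrivial characters, $\tau$ is invariant.

Lemma \ref{L:steinberg} now gives a Steinberg module $P$ and an $SL(V)$-equivariant polynomial map
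$$\phi:V\to\End(P),$$
homogeneous of degree $(q-1)d$, whose coefficient of $(x_1\cdots x_d)^{q-1}$ is the identity of $P$.

Extend $P$ to a simple $GL(V)$-module, and fix $\varepsilon\in\End(P)$ of trace $1$. The map $A\mapsto A\varepsilon A^{-1}$ is regular on $GL(V)$ and homogeneous of degree $0$. If $N$ is a sufficiently large multiple of $q$, then
$$\psi(A)=\Delta(A)^N A\varepsilon A^{-1}$$
extends to a polynomial map $V^d\to\End(P)$. This map is $SL(V)$-equivariant, and $\tr\psi=\Delta^N$. The invariant
$$T_m(v_1,\dots,v_m,A)=\tr\big(\phi(v_1)\cdots\phi(v_m)\psi(A)\big)$$
has the required properties.
\end{proof}

\subsection{}\label{S:nontoral}

Here is the plan for the case in which $H$ is not a torus. It is easiest to describe when $\theta_n$ is $H$-invariant, so that $R_n\subseteq\Omega_n$. Lemma \ref{L:lift} will provide elements $F_n\in R_n$ such that $\Phi_n(F_n)$ is nonzero, of a degree $c$ that does not depend on $n$. Now regard $F_m$ as a function on a larger space $V^n$. For reasons of degree, $\Phi_n$ sends every multiple of $F_m$ to a polynomial whose terms all have degree at least $c$ in the first $m$ vectors. Lemma \ref{L:vanish} improves this to $c+1$. Thus $\Phi_n$ separates $F_n$ from the ideal generated by the earlier members of the sequence. In general we first multiply by a fixed semi-invariant, and we take $q$ large enough that this does no harm.

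Set $\ell=d+1$.

\begin{prop}\label{P:criterion}
Suppose that $H$ contains $E\cong\mathbb{G}_a$, and let $a,c\ge0$ be integers with $ab<q-1$. For each positive multiple $n$ of $\ell$, let $F_n\in R_n$ and $\sigma_n\in\Omega_n$ be homogeneous elements such that $\deg\sigma_n=a$, and such that $\Phi_n(\sigma_nF_n)$ is nonzero of degree $c$. Then the sequence $F_\ell,F_{2\ell},F_{3\ell},\dots$ is irredundant.
\end{prop}

\begin{proof}
Put $D_n=qc+(q-1)dn$. By Lemma \ref{L:phi}(2), $\deg F_n=D_n-a$. Let $m<n$ be positive multiples of $\ell$. We claim that
\begin{equation}\label{E:claim}
\Phi_n\big(w\cdot(F_m\circ\alpha)\big)=0
\end{equation}
for every $\alpha\in\Hom_G(V^n,V^m)$ and every $w\in\Omega_n$ that is homogeneous of degree $D_n-\deg F_m$.

First let $\alpha$ be the projection $\pi$ onto the first $m$ vectors, and write $f=w(x,y)F_m(x)$. The coefficient of $x^{q\beta+(q-1)\one}$ in $f$ depends only on the part of $w$ whose degree in $x$ is
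$$q|\beta|+(q-1)dm-\deg F_m=q(|\beta|-c)+a.$$
If $|\beta|\le c$, then this degree is at most $a$. Applying Lemma \ref{L:vanish} to the coefficient of each monomial in $y$, we get $f_{q\beta+(q-1)\one}=0$. The form $\theta_{n-m}$ is nonzero and does not involve $x$, so Lemma \ref{L:phi}(4) shows that every monomial in $\Phi_n(f)$ has degree greater than $c$. But $f$ has degree $D_n$, so $\Phi_n(f)$ is zero or of degree $c$. Therefore it is zero.

Next let $\alpha=\pi\gamma$, where $\gamma\in\End_G(V^n)$ is invertible. Then
$$w\cdot(F_m\circ\pi\gamma)=\big((w\circ\gamma^{-1})\cdot(F_m\circ\pi)\big)\circ\gamma,$$
and (\ref{E:claim}) follows from the first case and Lemma \ref{L:phi}(3). For fixed $w$, the left hand side is a polynomial function of $\gamma$ with values in the degree $D_n$ part of $\Omega_n$. The kernel of $\Phi_n$ is a linear subspace, and the invertible elements are dense in $\End_G(V^n)$. So (\ref{E:claim}) holds for all $\gamma\in\End_G(V^n)$. Every $\alpha$ has the form $\pi\gamma$, which proves the claim.

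Suppose now that
$$F_n=\sum_j r_j\cdot(F_{m_j}\circ\alpha_j),\qquad r_j\in R,\quad m_j\ne n.$$
Setting all vectors after the $n$th equal to zero, we may assume that $r_j\in R_n$ and that $\alpha_j$ is defined on $V^n$. Passing to homogeneous components, we may assume that each term has the degree of $F_n$, and then all $m_j<n$. Multiply by $\sigma_n$ and apply (\ref{E:claim}) with $w=\sigma_nr_j$. This gives $\Phi_n(\sigma_nF_n)=0$, a contradiction.
\end{proof}

\begin{prop}\label{P:nontoral}
Suppose that $G\backslash GL(V)$ is quasi-affine and that $H$ is not a torus. For each $n$, let $B_n$ be a set of homogeneous elements spanning $R_n$. Then $\bigcup_nB_n$ contains an infinite irredundant sequence.
\end{prop}

\begin{proof}
Choose $E\cong\mathbb{G}_a$ in $H$. The variety $H\backslash GL(V)$ is finite over $G\backslash GL(V)$, hence quasi-affine. So the open subset $(H\backslash GL(V))\times V$ of $H\backslash Y_\ell$ given by (\ref{E:chart}) carries a nonzero regular form of top degree. Its pullback is $f\theta_\ell$ for some $f\in\Bbbk[V^\ell][\Delta^{-1}]$. Multiplying $f$ by a power of $\Delta$ and taking a homogeneous component, we obtain a nonzero homogeneous $\sigma\in\Omega_\ell$. Let $a=\deg\sigma$. None of these choices involves $q$, and we now fix $q=p^e>ab+1$.

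We show next that there is a homogeneous $s\in R_\ell$ with $\Phi_\ell(\sigma s)\neq0$. Let $\mathcal{K}=\Bbbk(V^\ell)^H$ and $\mathcal{K}_0=\Bbbk(V^\ell)^G$. The extension $\mathcal{K}/\mathcal{K}_0$ is finite and separable, so $\mathcal{K}_0$ spans $\mathcal{K}$ over $\mathcal{K}^q$. The rational forms of top degree on $H\backslash Y_\ell$ are the elements of $\mathcal{K}\sigma\theta_\ell$, and $C^e$ is surjective on them. Hence $C^e(u\sigma\theta_\ell)\ne0$ for some $u\in\mathcal{K}_0$. Since $(G\backslash GL(V))\times V$ is quasi-affine with ring of functions $R_\ell[\Delta^{-1}]$, the field $\mathcal{K}_0$ is the field of fractions of $R_\ell$. We multiply $u$ by the $q$th power of a denominator, and let $s$ be a suitable homogeneous component of the result.

For $n=m+\ell$, use coordinates $(x,y)$ on $V^m\times V^\ell$ and set
$$F_n=T_m(x,y)\,s(y)\in R_n,\qquad \sigma_n=\sigma(y)\in\Omega_n,$$
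where $T_m$ is as in Lemma \ref{L:lift} and is evaluated on the first $d$ of the last $\ell$ vectors. The product $\sigma_nF_n$ has degree $(q-1)dm$ in $x$, so only $\beta=0$ contributes in Lemma \ref{L:phi}(4). Thus
$$\Phi_n(\sigma_nF_n)=\Phi_\ell(\Delta^N\sigma s)=\Delta^{N/q}\,\Phi_\ell(\sigma s).$$
This is nonzero, and its degree $c$ does not depend on $n$.

Write $F_n$ as a linear combination of elements of $B_n$ of the same degree. By Lemma \ref{L:phi}(1) and (2), one of these elements, say $F_n'$, also has $\Phi_n(\sigma_nF_n')$ nonzero of degree $c$. Now apply Proposition \ref{P:criterion} to the $F_n'$.
\end{proof}

\subsection{}\label{S:toral}

When $G^0$ is a torus, the chain condition fails for a more elementary reason.

\begin{prop}\label{P:toral}
Let $G\le SL(V)$ be closed. Suppose that $T=G^0$ is a torus and that $G$ has an element $g$ of order $p$. Then the algebra $R$ is not generated in bounded degree.
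\end{prop}

\begin{proof}
Since $g-1$ is nilpotent and nonzero on $V$, there is a $g$-fixed vector $z_1\neq0$ of the form $gv-v$. If $f$ is a multilinear $G$-invariant function and $v_2,\dots,v_j$ are fixed by $g$, then
\begin{equation}\label{E:fixed}
f(z_1,v_2,\dots,v_j)=f(gv,gv_2,\dots,gv_j)-f(v,v_2,\dots,v_j)=0.
\end{equation}

List the $T$-weights of $V$ with multiplicity as $\chi_1,\dots,\chi_d$, in such a way that $z_1$ has a nonzero component of weight $\chi_1$. Their sum is zero. For each $i>1$ there is a $g$-fixed vector $z_i$ with a nonzero component of weight $\chi_i$. Indeed, if $g$ fixes $\chi_i$, then it has a nonzero fixed vector in that weight space. If not, we take the sum over the $g$-orbit of any nonzero vector of weight $\chi_i$. Choose linear forms $\lambda_i$ of weight $-\chi_i$ with $\lambda_i(z_i)=1$. Then
$$u(v_1,\dots,v_d)=\lambda_1(v_1)\cdots\lambda_d(v_d)$$
is $T$-invariant, and it takes the value $1$ at $z=(z_1,\dots,z_d)$.

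The cosets of $T$ in $G$ are disjoint closed $T$-orbits in the matrix space $V^d$. So there is a $T$-invariant polynomial $\psi$ on $V^d$ that equals $1$ on $T$ and vanishes on the other cosets. For $A_1,\dots,A_n,A\in V^d$, set
$$f_n(A_1,\dots,A_n,A)=\sum_{\gamma\in T\backslash G}u(\gamma A_1)\cdots u(\gamma A_n)\,\psi(\gamma A).$$
This is an element of $R$, and $f_n(z,\dots,z,1)=1$.

Suppose that $R$ is generated in degree at most $D$. The generators can be taken homogeneous in each vector separately. Then $f_n$ is a linear combination of products of generators, where each product is linear in every column of $A_1,\dots,A_n$, has degree at most $\deg\psi$ in $A$, and involves no other vectors. In such a product, the factors that involve $A$ use at most $D\deg\psi$ of the other columns. If $n>D\deg\psi$, then the first column of some $A_i$ occurs in a factor that does not involve $A$. That factor vanishes at $(z,\dots,z,1)$ by (\ref{E:fixed}). Hence $f_n(z,\dots,z,1)=0$, a contradiction.
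\end{proof}

\subsection{}

We can now prove the results of the introduction. In Theorem \ref{T:main}, the implication (1)$\Rightarrow$(2) is in Section \ref{S:summand}, and (2)$\Rightarrow$(3) is clear. The rest follows from the next statement.

\begin{theorem}\label{T:precise}
Let $G\le SL(V)$ be closed and not linearly reductive. For each $n$, let $B_n$ be a set of homogeneous elements spanning $R_n$. Then $\bigcup_nB_n$ contains an infinite irredundant sequence.
\end{theorem}

\begin{proof}
We first check that $G$ can be replaced by its observable hull $\widehat G$. This group fixes $\Delta$, so it lies in $SL(V)$. By (\ref{E:chart}), it has the same invariants as $G$ on $V^n$ for all $n\ge d$, and hence for all $n$. If $\varepsilon\in\End_G(V)$, then the entries of $A\mapsto A^{-1}\varepsilon A$ lie in $\Bbbk[GL(V)]^G$, so $\varepsilon$ commutes with $\widehat G$. Thus neither $R$ nor the notion of irredundance changes. Finally, $\widehat G$ still has an element of order $p$.

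So we may assume that $G\backslash GL(V)$ is quasi-affine. If $G^0$ is not a torus, apply Proposition \ref{P:nontoral}.

If $G^0$ is a torus, let $R_+$ be the ideal spanned by the homogeneous elements of positive degree. By Proposition \ref{P:toral}, we can choose $f_1,f_2,\dots$ in $\bigcup_nB_n$, of strictly increasing positive degrees, none of which lies in $R_+^2$. Consider the ideal generated by the $f_j\circ\alpha$ with $j\ne i$. Its homogeneous part of degree $\deg f_i$ is contained in $R_+^2$, so it does not contain $f_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reductive}]
Choose coordinates on $V$ that are weight vectors for $Z$. A $Z$-invariant monomial on $V^n$ involves only the coordinates of $(V^\circ)^n$, so $V$ and $V^\circ$ have the same ring $R$. We may therefore assume that $V=V^\circ$. If the image of $G$ is linearly reductive, then Section \ref{S:summand} applies.

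Suppose that it is not. Adding relations and summing over $G/G^0$, we find a relation $\sum m_\chi\chi=0$ in which the coefficients are all positive and are constant on $G$-orbits. After scaling, $m_\chi=k_\chi\dim V_\chi$ for some positive integers $k_\chi$. Then
$$U=\bigoplus_\chi V_\chi^{\oplus k_\chi}$$
is a $G$-summand of some $V^k$, and it has $V$ as a summand. The determinant of $U$ is trivial on $Z$ and on the derived group of $G^0$, hence on $G^0$. After replacing $U$ by a direct sum of copies of itself, the determinant is trivial on $G$.

The image of $G$ in $SL(U)$ is isomorphic to its image in $GL(V)$. By Theorem \ref{T:precise}, there is an infinite irredundant sequence $f_i\in\Bbbk[U^{n_i}]^G$. Pull it back to $R$ along the projection $V^k\to U$. Any relation violating irredundance in $R$ would restrict, along the inclusion $U\to V^k$, to such a relation among the $f_i$. So $R$ is not $GL_\infty$-Noetherian, and therefore not $\Sym$-Noetherian.
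\end{proof}

\begin{proof}[Proof of Corollary \ref{C:classical}]
We use the fundamental theorems of invariant theory for $SL_d$, $GL_r$ and (when $p$ is odd) $O_r$, in the characteristic free form of \cite{DP}. They say that the vector invariants are generated by the maximal minors, the pairings of vectors with covectors, and the inner products, respectively. In the last two cases the relations are generated by the minors of size $r+1$.

The rings claimed to be $\Sym$-Noetherian are $K[x_1,x_2,\dots]$, a Segre ring, a second Veronese ring, and, for $p$ odd, the ring of invariants of the split group $O_2=\mathbb{G}_m\rtimes\mathbb{Z}/2$. Each is a direct summand of a polynomial ring as in Section \ref{S:summand}.

For the other rings, take $\Bbbk$ to be an algebraic closure of $K$. Each of them has an equivariant $K$-algebra homomorphism to a ring $R$, such that the images of monomials in the generators span every $R_n$ over $\Bbbk$. The groups are as follows.
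\begin{itemize}
\item For (1), take $SL_d$ acting on $\Bbbk^d$.
\item For (2), take $GL_2$ acting on $\Bbbk^2\oplus(\Bbbk^2)^*$. Permuting the vectors and the covectors independently is a $GL_2$-linear substitution.
\item For (4), and for (3) with $p=2$, take $SL_2$ acting on $\Bbbk^2$, and send the $(i,j)$ entry to $\det(v_i,v_j)$.
\item For (3) with $p$ odd and $r\ge3$, take $O_3$ acting on $\Bbbk^3$, with the vectors grouped in pairs, so that $O_3\le SL(\Bbbk^3\oplus\Bbbk^3)$.
\end{itemize}
In each case the permutations act on any given element of $R$ by $G$-linear substitutions. Theorem \ref{T:precise} gives monomials $f_1,f_2,\dots$ in the generators whose images in $R$ are irredundant. The stable ideals generated by $f_1,\dots,f_i$, for $i=1,2,\dots$, then form a strictly ascending chain.
\end{proof}

\subsection{Examples}

\begin{example}\label{E:cyclic}
Let $G=SL(V)$ with $d\ge2$. For $n>d$, read indices modulo $n$ and set
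$$w_n=\prod_{i=1}^n\det(v_i,v_{i+1},\dots,v_{i+d-1}).$$
We claim that the elements $w_n^{p-1}$, for $n$ a positive multiple of $d+1$, are irredundant. Here $\Omega_n=R_n$. By Proposition \ref{P:criterion}, with $q=p$, $\sigma_n=1$ and $a=c=0$, it is enough to show that $\Phi_n(w_n^{p-1})\ne0$ for all $n>d$.

For $n=d+1$, the maximal minors identify $G\backslash Y_n$ with $\mathbb{A}^{d+1}\setminus\{0\}$. Up to sign, $w_n$ is the product of the coordinates. The form $\theta_n$ vanishes nowhere, so it is a nonzero constant multiple of the standard volume form. The assertion now follows from (\ref{E:kappa}).

For $n>d+1$, the vector $z=v_1$ occurs in exactly $d$ factors of $w_n$. If $a_1,\dots,a_{d-1}$ are the vectors preceding it in the cyclic order, and $b_1,\dots,b_{d-1}$ are those following it, then these factors are the linear forms
$$\lambda_j(z)=\det(a_j,\dots,a_{d-1},z,b_1,\dots,b_{j-1}),\qquad1\le j\le d.$$
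The coefficient of $(z_1\cdots z_d)^{p-1}$ in $(\lambda_1\cdots\lambda_d)^{p-1}$ is $\det(\lambda_1,\dots,\lambda_d)^{p-1}$, because a linear substitution acts on the socle of $\Bbbk[z_1,\dots,z_d]/(z_1^p,\dots,z_d^p)$ by the $(p-1)$st power of its determinant. The values of the $\lambda_j$ on $b_1,a_1,\dots,a_{d-1}$ form a triangular matrix, and this gives
$$\det(\lambda_1,\dots,\lambda_d)=\pm\prod_{j=1}^{d-1}\det(a_j,\dots,a_{d-1},b_1,\dots,b_j).$$
So the coefficient of $(z_1\cdots z_d)^{p-1}$ in $w_n^{p-1}$ is $w_{n-1}(v_2,\dots,v_n)^{p-1}$. By Lemma \ref{L:phi}(4),
$$\Phi_n(w_n^{p-1})=\Phi_{n-1}(w_{n-1}^{p-1}),$$
and the claim follows by induction. When $d=p=2$, the $w_n$ are the cyclic products recalled in the introduction.
\end{example}

\begin{example}
Let $PGL_n$ act by conjugation on $n\times n$ matrices, with $n\ge2$. By Theorem \ref{T:main}, the ring of invariants of infinitely many matrices is not $GL_\infty$-Noetherian for any $p$. For $p\le n$ this already follows from \cite{DKZ}.
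\end{example}

\begin{example}
Theorem \ref{T:main} does not require $G$ to be reductive. For instance, every nontrivial unipotent subgroup of $GL(V)$ lies in $SL(V)$ and has an element of order $p$. Its ring of vector invariants is therefore never $GL_\infty$-Noetherian.
\end{example}

\section{Future Directions}

Two cases are left open by our theorems. The first is that of a non-reductive subgroup of $GL(V)$ that is not contained in $SL(V)$. The proof of Theorem \ref{T:reductive} applies as soon as some faithful summand of a power of $V$ has trivial determinant, but we do not know what should replace $V^\circ$ in general. The second is that of non-reduced subgroup schemes of $SL(V)$, such as Frobenius kernels. Lemma \ref{L:lift} applies to them unchanged, while the forms $\theta_n$ would need a substitute. We expect linear reductivity to be the right condition there as well.

It would also be useful to know which weaker finiteness properties hold for the rings in Corollary \ref{C:classical}. For example, if two $GL_\infty$-stable ideals of $L_d$ are each generated in bounded degree, is the same true of their intersection?

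\end{document}
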